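\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Modified scattering for KP on $\T\times\R$]{Modified scattering for the Kadomtsev--Petviashvili equations on the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study equations of Kadomtsev--Petviashvili type on $\T\times\R$, periodic in the direction of propagation. Under a nonresonance assumption on the dispersion law, we prove that small, smooth and localized data give global solutions, which decay exactly like $t^{-1/2}$ and scatter up to an explicit logarithmic phase. The result covers KP-I and KP-II. It also covers their Benjamin--Ono, intermediate long wave, Whitham and fractional versions, with either sign of the transverse dispersion.
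\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation and background}
Consider the Kadomtsev--Petviashvili equation on the cylinder
\begin{equation}\label{KP}
\partial_tu+\partial_x^3u+\sigma\partial_x^{-1}\partial_y^2u+\partial_x(u^2)=0,\qquad (x,y)\in\T\times\R,
\end{equation}
where $\T=\R/2\pi\Z$, $\sigma=-1$ for KP-I and $\sigma=1$ for KP-II. The unknown is real and has zero mean in $x$. It describes a periodic wave train whose crests have finite length. Linear waves escape in one direction only and decay like $t^{-1/2}$, so the quadratic term is far from being integrable in time. For small solutions, the problem is to decide whether
\begin{itemize}
\item[$(i)$] the linear decay rate persists for all time, with an asymptotic profile that can be described, or
\item[$(ii)$] the nonlinear interactions accumulate and cause a loss of decay or of regularity.
\end{itemize}

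On the plane, linear waves decay like $t^{-1}$ and the answer is $(i)$. Hadac--Herr--Koch \cite{HHK} proved small data scattering for KP-II in a critical space. Pointwise asymptotics were obtained by Hayashi--Naumkin \cite{HN} and, for KP-I, by Harrop-Griffiths--Ifrim--Tataru \cite{HIT}. See also the recent preprint of Chen \cite{Ch} on KP-II, and the book \cite{KS} for a survey.

When $x$ is periodic, the literature deals with the Cauchy problem. Bourgain \cite{Bo} proved that KP-II is globally well posed in $L^2(\T^2)$, and Gr\"unrock--Panthee--Silva \cite{GPS} studied equations of KP-II type on $\T\times\R$ at low regularity. Kalamvokas--Papageorgiou--Fokas--Sung \cite{KPFS} set up the inverse spectral transform for small solutions of KP-II on $\T\times\R$. We know of no result on the decay or the asymptotics of solutions of \eqref{KP}, for either sign. If $\partial_x^3$ is replaced by a weak dispersion, as in the models of \cite{LPS}, the equation is quasilinear. In that case we know of no global existence result on $\T\times\R$, even for small data.

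\medskip

The corresponding question is better understood for the cubic Schr\"odinger equation on $\R\times\T^d$. Hani--Pausader--Tzvetkov--Visciglia \cite{HPTV} showed that small solutions follow, in logarithmic time, the resonant system of the periodic variables, and that this system can make Sobolev norms unbounded. Gr\'ebert--Paturel--Thomann \cite{GPT} then added a generic convolution potential. They observed that once the exact resonances are removed, the limit system conserves every Sobolev norm, and that small divisors do no harm if a low frequency controls them. Camps--Staffilani \cite{CS} later treated Diophantine tori.

\medskip

In this paper we carry the idea of \cite{GPT} over to equations of KP type and prove that $(i)$ holds. The link is a classical change of variables, which turns \eqref{KP} into Johnson's equation \cite{Jo,KMS}. Formally, this is a family of periodic KdV equations with coupling constant $t^{-1/2}$, indexed by the velocity $y/t$.

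Three difficulties are absent from \cite{GPT}: the nonlinearity is quadratic, it loses a derivative, and three-wave resonances involving the transverse frequency cannot be excluded. The last one already occurs for KP-I. To handle it, we measure the highest transverse derivatives in $H^{-1/2}_x$. In this norm the resonant interactions cancel, except for those which create a pair of waves. A given transverse frequency crosses each of the remaining resonances only once, and a time-dependent Fourier weight absorbs the crossing.

We use normal forms as in Shatah \cite{Sh}, and modified energies as in Hunter--Ifrim--Tataru--Wong \cite{HITW} and Ehrnstr\"om--Wang \cite{EW}. The weight is inspired by the ghost weight of Alinhac \cite{Al} and by the multipliers of Bedrossian--Masmoudi \cite{BM}.

\subsection{Statement of the result}
Let $\omega:\Z\to\R$ be odd and let $\sigma=\pm1$. We consider
\begin{equation}\label{gKP}
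\left\{\begin{aligned}
&\partial_tu-i\omega(D_x)u+\sigma\partial_x^{-1}\partial_y^2u+\partial_x(u^2)=0,\qquad (x,y)\in\T\times\R,\\
&u(1,x,y)=u_0(x,y),
\end{aligned}\right.
\end{equation}
where $u_0$ is real with zero mean in $x$. The initial time $t=1$ is chosen for convenience. Equation \eqref{KP} is the case $\omega(k)=k^3$. Set
\[
\Omega(k,l)=\omega(k)+\omega(l)-\omega(k+l).
\]

\begin{assumption}[Nonresonance]\label{As}
There are $c>0$ and $\gamma\ge1$ such that $|\omega(k)|\le c^{-1}|k|^\gamma$ and the following holds for nonzero integers. If $k_1+k_2+k_3=0$, then
\begin{equation}\label{A1}
|\omega(k_1)+\omega(k_2)+\omega(k_3)|\ge c\,(\min_i|k_i|)^{-\gamma}.
\end{equation}
If $k_1+k_2+k_3+k_4=0$ and no two of the $k_i$ are opposite, then
\begin{equation}\label{A2}
|\omega(k_1)+\omega(k_2)+\omega(k_3)+\omega(k_4)|\ge c\,(\max_i|k_i|)^{-\gamma}.
\end{equation}
If $|k|\ge3|l|$, then
\begin{equation}\label{A3}
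\big|\Omega(k+1,l)^{-1}-\Omega(k,l)^{-1}\big|\le c^{-1}|l|^\gamma|k|^{-1}.
\end{equation}
\end{assumption}

In \eqref{A1} the divisor is controlled by the third largest frequency, as in \cite{GPT}. In \eqref{A2} we allow a loss in the largest one. Condition \eqref{A3} is a mild regularity requirement. The assumption holds for convex or concave laws, and for generic perturbations of them:

\begin{lemma}\label{examples}
Let $\omega_0:\R\to\R$ be odd, continuous, and $C^2$ on $(0,\infty)$. Suppose that $\omega_0''$ does not vanish on $(0,\infty)$, and that $|\omega_0''(k)|\approx k^{\alpha-1}$ for $k\ge1$, for some $\alpha\in\R$.
\begin{enumerate}
\item[(a)] The function $\omega_0$ satisfies Assumption \ref{As}.
\item[(b)] Let $0<\beta<\alpha$, and let $\omega_1$ be odd and $C^2$ on $[1,\infty)$, with $|\omega_1''(k)|\lesssim k^{\beta-1}$. Then $\omega_0+\mu\omega_1$ satisfies Assumption \ref{As} for almost every $\mu\in\R$.
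\end{enumerate}
\end{lemma}

Part (a) applies to $k|k|^\alpha$ for every $\alpha>-1$, $\alpha\neq0$. This includes the KdV and Benjamin--Ono laws. It also applies to the intermediate long wave law $k^2\coth(hk)-k/h$ and to the Whitham law $\sgn(k)\sqrt{k\tanh(hk)}$, for every depth $h>0$. Part (b) applies to the rotation-modified law $k^3+\mu/k$, the fifth order law $k^5+\mu k^3$ and the Benjamin law $k^3+\mu k|k|$.

\medskip

The limit system acts on sequences $(a_k)_{k\ne0}$ with $a_{-k}=\ov{a_k}$. It reads
\begin{equation}\label{RS}
\partial_\tau a_k=i\theta_k[a]\,a_k,\qquad
\theta_k[a]=\sum_{l\neq0,-k}(4-2\delta_{kl})\frac{k(k+l)}{\Omega(k,l)}\,|a_l|^2 .
\end{equation}
Since $\theta_k$ is real, each $|a_k|$ is conserved, and the solutions are $e^{i\tau\theta_k[a]}a_k$. For a large integer $N$, we measure the data by
\[
\|u_0\|_S=\big\|u_0(x-\sigma y^2/4,\,y)\big\|_{H^N(\T\times\R)}\lesssim\sum_{i+j\le N}\|\jb y^N\partial_x^i\partial_y^ju_0\|_{L^2}.
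\]

\begin{theorem}\label{thm}
Let $\sigma=\pm1$, let $\omega$ satisfy Assumption \ref{As}, and let $m\ge\gamma+1$ be an integer. There is $N_0=N_0(\gamma,m)$ such that for every $N\ge N_0$ the following holds with some $\eps_0>0$. If $\eps:=\|u_0\|_S\le\eps_0$, then the solution of \eqref{gKP} exists for all $t\ge1$, and
\[
\|u(t)\|_{L^\infty}\le C\eps\,t^{-1/2}.
\]
Moreover, there are continuous functions $a_k=\ov{a_{-k}}$ on $\R$, with $\sum_{k\ne0}|k|^m\|a_k\|_{L^2\cap L^\infty}\le C\eps$, such that the function
\[
u_\infty(t,x,y)=\frac1{\sqrt t}\sum_{k\neq0}a_k\Big(\frac yt\Big)\exp i\Big(kx+\frac{\sigma ky^2}{4t}+\omega(k)t+\theta_k[a]\Big(\frac yt\Big)\ln t\Big)
\]
satisfies, for $0\le j\le m$ and $t\ge1$,
\[
\|\partial_x^j(u-u_\infty)(t)\|_{L^2}+t^{1/2}\|\partial_x^j(u-u_\infty)(t)\|_{L^\infty}\le C\eps\,t^{-1/8}.
\]
\end{theorem}

The conservation laws of \eqref{RS} then give

\begin{corollary}\label{cor1}
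In the setting of Theorem \ref{thm}, the norms $\|\partial_x^ju(t)\|_{L^2}$, $j\le m$, are $O(\eps)$ and have a limit as $t\to+\infty$. If $u_0\ne0$, then $\liminf_{t\to+\infty}t^{1/2}\|u(t)\|_{L^\infty}>0$.
\end{corollary}

For the KP equations themselves the modes decouple, and the phase correction is always present:

\begin{corollary}\label{cor2}
For KP-I and KP-II, Theorem \ref{thm} holds with
\[
\theta_k[a]=-\frac{2}{3k}|a_k|^2 .
\]
If $u_0\neq0$, there is no solution $u_{\rm lin}$ of the linear equation such that $\|u(t)-u_{\rm lin}(t)\|_{L^2}\to0$.
\end{corollary}

The symmetry $(t,x)\mapsto(-t,-x)$ gives the same results as $t\to-\infty$. Integrability is not used. We have not tried to optimize $N_0$ or the exponent $1/8$. Large data are not considered here, nor are resonant laws such as $\omega=0$ or $\omega=\sgn k$.

\subsection{Notation}
$\bullet$ {\it Self-similar variables:} We write
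\begin{equation}\label{change}
u(t,x,y)=t^{-1/2}\,v\Big(t,\ x+\frac{\sigma y^2}{4t},\ \frac yt\Big),\qquad v(t,x,z)=\sum_{k\ne0}v_k(t,z)e^{ikx}.
\end{equation}
This change of variables preserves the $L^2$ norm, commutes with $\omega(D_x)$, and gives $\|v(1)\|_{H^N}=\|u_0\|_S$. The variable dual to $z$ is $\eta$, and a hat denotes the Fourier transform in $z$. Unless otherwise stated, the indices $k,l,k_i$ are nonzero integers.

\medskip
$\bullet$ {\it Parameters:} The letter $p$ stands for an exponent which depends only on $\gamma$ and may change from line to line. We fix $\delta=1/200$. We then choose $s\ge m+2$ large in terms of $\gamma$, then $N$ large in terms of $s$, and finally $\eps_0$ small. Implicit constants may depend on $\omega,s,N$.

\medskip
$\bullet$ {\it Norms:} We set $\|f\|^2=\sum_k\|f_k\|_{L^2(\R)}^2$ and
\[
\|f\|_-=\big\||D_x|^{-1/2}f\big\|,\qquad \|f\|_Z=\sum_k|k|^s\|f_k\|_{L^\infty},\qquad [f]_j=\sum_k|k|^{2s}\|f_k\|_{H^j(\R)} .
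\]
The bootstrap norm is
\[
\|v\|_{X_T}=\sup_{1\le t\le T}\Big\{\|v\|_Z+t^{-\delta}\big\||D_x|^{N-\frac12}v\big\|+t^{-\delta}\|\partial_z^5v\|+t^{-\frac{2N}3}\|\partial_z^Nv\|_-\Big\}.
\]

\section{Structure of the nonlinearity}

\subsection{Reduction to an a priori estimate}
Inserting \eqref{change} in \eqref{gKP}, we obtain
\begin{equation}\label{J}
\partial_tv_k=i\omega(k)v_k+\frac{i\sigma}{t^2k}\partial_z^2v_k-\frac{ik}{\sqrt t}(v^2)_k .
\end{equation}
The linear part is a skew-adjoint Fourier multiplier, so the classical energy method applies (see \cite{IN} for equations of KP type). Data in $H^N$ give a unique maximal solution in $C([1,T^*);H^N)$. Its $L^2$ norm is conserved, higher regularity is propagated, and $T^*<\infty$ only if $\|\nabla v\|_{L^\infty}$ is unbounded. This is the solution meant in Theorem \ref{thm}. The main step is the following.

\begin{proposition}\label{boot}
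Let $v$ be an $H^\infty$ solution of \eqref{J} on $[1,T]$ such that
\begin{equation}\label{BA}
\|v(1)\|_{H^N}\le\eps\le\eps_0,\qquad \|v\|_{X_T}\le\eps_1:=\eps^{2/3}.
\end{equation}
Then $\|v\|_{X_T}\lesssim\eps$, uniformly in $T$.
\end{proposition}

The proof is completed in Section \ref{sec:first}. Until then we assume \eqref{BA} and $1\le t\le T$. We first note that derivatives in $x$ cost almost nothing, while each derivative in $z$ beyond the fifth costs about $t^{2/3}$.

\begin{lemma}\label{interp}
Suppose that the last three terms in the definition of $\|v\|_{X_T}$ are at most $M$. Then
\[
[v]_5\lesssim Mt^{1/100},\qquad [v]_7\lesssim Mt^{4/3+1/100}.
\]
\end{lemma}

\begin{proof}
Let $j\in\{0,2\}$. By Cauchy--Schwarz, $[v]_{5+j}\lesssim\||k|^{2s+1}\jb\eta^{5+j}\hat v\|$. We write
\[
|k|^{2s+1}\jb\eta^{5+j}=\big(\jb\eta^5\big)^{1-\vartheta_1-\vartheta_2}\big(|k|^{N-\frac12}\big)^{\vartheta_1}\big(|k|^{-\frac12}\jb\eta^N\big)^{\vartheta_2},
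\]
where $(N-5)\vartheta_2=j+5\vartheta_1$ and $(N-\frac12)\vartheta_1=2s+1+\vartheta_2/2$. As $N\to\infty$, both exponents are positive and tend to $0$, and $N\vartheta_2\to j$. H\"older's inequality gives the bound $Mt^{\delta+2N\vartheta_2/3}$, which suffices for large $N$.
\end{proof}

In particular, under \eqref{BA},
\begin{equation}\label{W}
W(t):=\sum_k|k|^{2s}\|\jb\eta^4\hat v_k\|_{L^1}\lesssim[v]_5\lesssim\eps_1t^{1/100}.
\end{equation}

\subsection{The normal form}
We now extract the resonant part of the nonlinearity. Because of Lemma \ref{interp}, the loss of derivatives in \eqref{A2} is harmless.

\begin{lemma}\label{NF}
There is a function $h$, given by a polynomial expression in $v$, such that
\begin{equation}\label{heq}
\partial_th_k=i\omega(k)h_k+\frac{i\sigma}{t^2k}\partial_z^2h_k+\frac it\theta_k[h]h_k+r_k,
\end{equation}
and
\begin{equation}\label{hest}
\sum_k|k|^s\|h_k-v_k\|_{H^5}\lesssim\eps_1^2t^{-1/4},\qquad\sum_k|k|^s\|r_k\|_{H^5}\lesssim\eps_1^2t^{-9/8}.
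\end{equation}
\end{lemma}

\begin{proof}
Let
\[
Q_k=\sum_{k_1+k_2=k}\frac{k}{\Omega(k_1,k_2)}v_{k_1}v_{k_2}.
\]
In the equation for $v+t^{-1/2}Q$, the quadratic term of \eqref{J} cancels. It is replaced by the cubic term
\[
\frac it\sum_{k_1+k_2+k_3=k}\lambda(k_1,k_2,k_3)v_{k_1}v_{k_2}v_{k_3},\qquad \lambda=-\frac{2k(k_2+k_3)}{\Omega(k_1,k_2+k_3)},
\]
with $\lambda=0$ if $k_2+k_3=0$. The terms with $k_1+k_2=0$ or $k_1+k_3=0$ add up to $it^{-1}\theta_k[v]v_k$. Indeed
\[
\lambda(-l,l,k)=\lambda(-l,k,l)=\frac{2k(k+l)}{\Omega(k,l)},
\]
and the two triples coincide only for $l=k$. To the other terms we may apply \eqref{A2}. We set
\[
R_k=-\sum\frac{\lambda(k_1,k_2,k_3)\,v_{k_1}v_{k_2}v_{k_3}}{\omega(k_1)+\omega(k_2)+\omega(k_3)-\omega(k)},
\]
where the sum runs over these other terms, and $h=v+t^{-1/2}Q+t^{-1}R$.

Then \eqref{heq} holds, and $r$ is a finite sum of multilinear expressions in $v$. These act pointwise in $z$, and by \eqref{A1} and \eqref{A2} their symbols in $x$ are $O(\prod_i|k_i|^p)$. They are of two types.

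$\bullet$ The first type has degree between $2$ and $9$, no derivative in $z$, and a coefficient $O(t^{-3/2})$. It comes from differentiating the powers of $t$, from inserting the nonlinearity in $R$, and from $\theta_k[v]v_k-\theta_k[h]h_k$. Since $H^5(\R)$ is an algebra and $s\ge p$, it contributes at most $C\eps_1^2t^{-3/2+9/100}$ to \eqref{hest}.

$\bullet$ The second type has degree $2$ or $3$, two derivatives in $z$ in total, and a coefficient $O(t^{-5/2})$. It comes from the transverse dispersion. By the tame product estimate, it contributes at most
\[
Ct^{-5/2}[v]_7\big([v]_5+[v]_5^2\big)\lesssim\eps_1^2t^{-7/6+3/100}.
\]

This proves the bound on $r$. The bound on $h-v$ follows in the same way as for the first type.
\end{proof}

\subsection{Proof of Lemma \ref{examples}}
(a) Write $\omega=\omega_0$. Up to order and a global sign, a triple with zero sum is $(k,l,-k-l)$ with $k\ge l\ge1$. For such $k,l$,
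\[
\Omega(k,l)=-\int_0^k\!\!\int_0^l\omega''(a+b)\,db\,da .
\]
Hence $\Omega(k,l)$ has a constant sign, and $|\Omega(k,l)|\gtrsim\max(1,lk^\alpha)$. This gives \eqref{A1}. It also gives \eqref{A3}, because $|\Omega(k+1,l)-\Omega(k,l)|\lesssim|l||k|^{\alpha-1}$ for $|k|\ge3|l|$.

We turn to \eqref{A2}. If three of the integers have the same sign, say $k_1,k_2,k_3>0$, the sum equals $\Omega(k_1,k_2)+\Omega(k_1+k_2,k_3)$ and is bounded away from zero. Otherwise, up to order and sign, the quadruple is $(k_1,k_2,-k_3,-k_4)$ with $1\le k_1<k_3,k_4<k_2$. The sum then equals
\[
\int_0^{k_3-k_1}\!\!\int_0^{k_4-k_1}\omega''(k_1+a+b)\,db\,da,
\]
whose modulus is at least $c\min(1,k_2^{\alpha-1})$.

(b) We discard the countably many $\mu$ for which one of the sums in \eqref{A1} or \eqref{A2} vanishes. For $k\ge l\ge1$, the contribution of $\omega_1$ to $\Omega(k,l)$ is $O(lk^\beta)$. Therefore $|\Omega(k,l)|\gtrsim lk^\alpha$, and \eqref{A1} and \eqref{A3} follow as before.

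For a quadruple with $\max|k_i|=K$, the sum in \eqref{A2} is $\Sigma_0+\mu\Sigma_1$, and $|\Sigma_0|\gtrsim K^{-\gamma_0}$ for some $\gamma_0$ by (a). The set of values of $1/\mu$ for which $|\Sigma_0/\mu+\Sigma_1|\le K^{-\gamma_0-5}$ has measure $O(K^{-5})$. There are $O(K^3)$ such quadruples, so the Borel--Cantelli lemma gives \eqref{A2} for almost every $\mu$. \qed

\section{Energy estimates}

In this section we improve the two bounds of highest order in \eqref{BA}. Here no loss of derivatives is allowed.

\subsection{Derivatives in the periodic variable}

\begin{lemma}\label{xen}
We have $\||D_x|^{N-\frac12}v(t)\|\lesssim\eps t^\delta$.
\end{lemma}

\begin{proof}
Let $E_0=\||D_x|^{N-\frac12}v\|^2$. For $k_1+k_2+k_3=0$, set
\[
n(k_1,k_2,k_3)=\sum_ik_i|k_i|^{2N-1},\qquad\beta(k_1,k_2,k_3)=\frac{n(k_1,k_2,k_3)}{\sum_i\omega(k_i)},
\]
with $\beta=0$ if an argument vanishes. The two largest frequencies have opposite signs. By the mean value theorem and \eqref{A1},
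\begin{equation}\label{beta}
|\beta|\lesssim(\max|k_i|)^{2N-1}(\min|k_i|)^{\gamma+1}.
\end{equation}
Equation \eqref{J} gives $E_0'=\frac{2i}3t^{-1/2}\sum n\int v_{k_1}v_{k_2}v_{k_3}\,dz$. We therefore define
\[
E=E_0-\frac2{3\sqrt t}\sum_{k_1+k_2+k_3=0}\beta\int v_{k_1}v_{k_2}v_{k_3}\,dz .
\]
By \eqref{beta}, $|E-E_0|\lesssim t^{-1/2}\|v\|_ZE_0$. In $E'$, the terms produced by $i\omega(k)$ cancel $E_0'$, and three terms remain.

\medskip
$\bullet$ Differentiating $t^{-1/2}$ gives $O(t^{-3/2}\|v\|_ZE_0)$.

\medskip
$\bullet$ The transverse dispersion gives a cubic term whose symbol is a constant times $t^{-5/2}\beta\sum_i\eta_i^2/k_i$, where $\eta_1+\eta_2+\eta_3=0$. Assume that $|k_3|$ is the smallest frequency, so that $|k_1|\approx|k_2|$. Then
\[
\Big|\sum_i\frac{\eta_i^2}{k_i}\Big|=\Big|-\frac{k_3\eta_1^2}{k_1k_2}+\frac{2\eta_1\eta_3+\eta_3^2}{k_2}+\frac{\eta_3^2}{k_3}\Big|\lesssim|k_3|\jb{\eta_3}^2\Big\langle\frac{\eta_1}{k_1}\Big\rangle\Big\langle\frac{\eta_2}{k_2}\Big\rangle .
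\]
By H\"older's inequality,
\[
\big\||k|^{N-\frac32}\eta\,\hat v\big\|\lesssim E_0^{\frac12(1-\frac1N)}\|\partial_z^Nv\|_-^{\frac1N}\lesssim\eps_1t^{\delta+2/3}.
\]
Using Young's inequality and \eqref{W}, we bound this term by
\[
Ct^{-5/2}W\eps_1^2t^{4/3+2\delta}\lesssim\eps_1^3t^{-9/8}.
\]

$\bullet$ The nonlinearity gives a constant times $t^{-1}\sum q\int v_{k_1}v_{k_2}v_{k_3}v_{k_4}\,dz$, where $k_1+\dots+k_4=0$ and
\[
q=\sum_{i<j}q_{ij},\qquad q_{ij}=(k_i+k_j)\,\beta(k_i+k_j,k_{i'},k_{j'}),\qquad\{i,j,i',j'\}=\{1,2,3,4\}.
\]
Assume that $|k_1|\ge\dots\ge|k_4|$. We claim that
\begin{equation}\label{q}
|q|\lesssim|k_1|^{2N-1}|k_3|^{\gamma+2}.
\end{equ}
By \eqref{beta}, this bound holds for $q_{12}$ and $q_{34}$, and for every $q_{ij}$ if $|k_1|\le10|k_3|$. Suppose that $|k_1|>10|k_3|$, and write $b(k,l)=\beta(k,-k-l,l)$. For $|k|\ge3|l|$, the numerator $n$ is $O(|l||k|^{2N-1})$ and its increment in $k$ is $O(|l||k|^{2N-2})$. Hence \eqref{A1} and \eqref{A3} give
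\[
|b(k+1,l)-b(k,l)|\lesssim|k|^{2N-2}|l|^{\gamma+1}.
\]
It follows that
\[
q_{13}+q_{23}=(k_1+k_3)\,b(k_1+k_3,k_4)-(k_1+k_4)\,b(k_1,k_4)
\]
satisfies the bound in \eqref{q}. The same holds for $q_{14}+q_{24}$, which proves the claim. Since $|k_1|\le3|k_2|$, the quartic term is $O(t^{-1}\|v\|_Z^2E_0)$.

\medskip
Altogether $E'\lesssim\eps_1^3t^{-1+2\delta}$. As $\eps_1^3=\eps^2$, the lemma follows.
\end{proof}

\subsection{Derivatives in the transverse variable}
For $k,l\ge1$, two waves with frequencies $(k,\eta)$ and $(l,-\eta)$ interact with the mode $(k+l,0)$ through the phase
\[
\Phi_{kl}(t,\eta)=\Omega(k,l)-\sigma\frac{\eta^2}{t^2}\Big(\frac1k+\frac1l\Big).
\]
It can vanish only when $|\eta|=\nu_{kl}t$, where $\nu_{kl}^2=|\Omega(k,l)|\,kl/(k+l)$. By Assumption \ref{As}, $\nu_{kl}^{\pm1}\lesssim(k+l)^{\gamma+1}$.

Let $c_{kl}=c_0(k+l)^{-\gamma-4}$, with $c_0$ chosen so that $\sum_{k,l\ge1}c_{kl}=1/4$. We define
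\[
g_{kl}=\sum_\pm\big(t+(\eta\pm\nu_{kl}t)^2\big)^{-1/2},\qquad\psi_{kl}=-\int_{\eta-\nu_{kl}t}^{\eta+\nu_{kl}t}\frac{d\zeta}{\sqrt{t+\zeta^2}},
\]
and
\[
\Gamma=\frac1t+\sum_{k,l\ge1}c_{kl}\nu_{kl}g_{kl},\qquad\psi=\sum_{k,l\ge1}c_{kl}\psi_{kl}-2\ln t,\qquad A=\Big\langle\frac\eta{\sqrt t}\Big\rangle^Ne^{\psi/2}.
\]
These functions are even in $\eta$. We use the same letters for the corresponding Fourier multipliers in $z$.

\begin{lemma}\label{weight}
The following bounds hold for $t\ge1$.
\begin{enumerate}
\item[(a)] $t^{-1}\le\Gamma\lesssim t^{-1/2}$ and $t^{-2}\jb{\eta/\sqrt t}^N\lesssim A\le\jb{\eta/\sqrt t}^N$.
\item[(b)] Both $\Gamma(\eta)/\Gamma(\eta')$ and $e^{\psi(\eta)-\psi(\eta')}$ are at most $1+t^{-1/2}|\eta-\eta'|$.
\item[(c)] $\partial_tA\le-\frac12\Gamma A$, \ $|\partial_tA|\lesssim\Gamma A$ \ and \ $|\eta\,\partial_\eta A|\lesssim t\Gamma A$.
\item[(d)] $\Theta_{kl}:=(|\Phi_{kl}|+t^{-1/2})^{-1}\lesssim(k+l)^p\,t\Gamma$.
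\end{enumerate}
\end{lemma}

\begin{proof}
We omit the indices $k,l$ on $\nu$, $g$ and $\Phi$. We have $g\le2t^{-1/2}$ and $-2\arsinh(\nu\sqrt t)\le\psi_{kl}\le0$, which gives (a).

Put $d=t^{-1/2}|\eta-\eta'|$. The triangle inequality gives $g(\eta)\le(1+d)g(\eta')$. Since $\psi_{kl}$ is a difference of two values of $\arsinh$,
\[
|\psi_{kl}(\eta)-\psi_{kl}(\eta')|\le4\arsinh(d/2)\le4\ln(1+d).
\]
This gives (b). For (c), we use
\[
0\le\partial_t\psi_{kl}+\nu g\le\frac12\int_\R\frac{d\zeta}{(t+\zeta^2)^{3/2}}=\frac1t,\qquad|\eta\,\partial_\eta\psi_{kl}|\le|\eta|g\le2+t\nu g,
\]
together with $-N/t\le\partial_t\ln\jb{\eta/\sqrt t}^N\le0$. Finally,
\[
|\Phi|\ge\Big(\frac1k+\frac1l\Big)\Big|\nu^2-\frac{\eta^2}{t^2}\Big|\ge\frac{\nu}{k+l}\,\frac{\big||\eta|-\nu t\big|}t .
\]
Hence $\Theta_{kl}\lesssim(k+l)^p\,tg$, and (d) follows.
\end{proof}

For a function $F$ of $z$, let $\|F\|_*=\|F\|_{L^\infty}+t^{-1/2}\|F\|_{H^2}$. Up to a constant this is an algebra norm. By \eqref{BA} and \eqref{W},
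\begin{equation}\label{star}
\sum_k|k|^s\|v_k\|_*\lesssim\eps_1,\qquad\sum_k|k|^s\|(v^2)_k\|_*\lesssim\eps_1^2.
\end{equation}
By Lemma \ref{weight}(b), the Fourier kernel of $[\Gamma^{1/2},F]\Gamma^{-1/2}$ is $O(t^{-1/2}|\eta-\eta'||\hat F(\eta-\eta')|)$. Hence
\begin{equation}\label{comm}
\|\Gamma^{1/2}(Ff)\|_{L^2}\lesssim\|F\|_*\|\Gamma^{1/2}f\|_{L^2}.
\end{equation}
Consequently, for any symbol $\chi(\eta)$ with $|\chi|\le\Gamma$,
\begin{equation}\label{tri}
\Big|\int F\,(\chi(D_z)f_1)\,f_2\,dz\Big|\lesssim\|F\|_*\|\Gamma^{1/2}f_1\|_{L^2}\|\Gamma^{1/2}f_2\|_{L^2}.
\end{equation}

We now set
\[
w=Av,\qquad D=\|\Gamma^{1/2}w\|_-,\qquad P=\eps_1t^{N/10+1}.
\]
The next lemma says that $w$ solves the linearized equation up to an acceptable error.

\begin{lemma}\label{lin}
We have
\begin{equation}\label{weq}
\partial_tw_k=i\omega(k)w_k+\frac{i\sigma}{t^2k}\partial_z^2w_k+\frac{\partial_tA}Aw_k-\frac{2ik}{\sqrt t}(vw)_k+f_k,
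\end{equation}
with $\|\Gamma^{-1/2}f\|_-\lesssim\eps_1(D+P)$.
\end{lemma}

\begin{proof}
Equation \eqref{weq} holds with $f=-t^{-1/2}\partial_x\big(A(v^2)-2vAv\big)$. The bilinear expression in parentheses has the symmetric symbol
\[
\rho=A(\eta_1+\eta_2)-A(\eta_1)-A(\eta_2).
\]
We claim that, for $|\eta_2|\le|\eta_1|$,
\begin{equation}\label{rho}
|\rho|\lesssim1+\jb{\eta_2}^3\,\frac{t\Gamma(\eta_1)A(\eta_1)}{\jb{\eta_1}} .
\end{equation}
If $|\eta_1|\le\sqrt t$, then $|\rho|\lesssim1$. Assume that $|\eta_1|>\sqrt t$.

$\star$ If $|\eta_2|\le|\eta_1|/2$, we bound $A(\eta_1+\eta_2)-A(\eta_1)$ by the mean value theorem and Lemma \ref{weight}(b),(c). If $|\eta_2|>|\eta_1|/2$, both terms are $O(\jb{\eta_2}^{1/2}A(\eta_1))$ by (b), and we use $t\Gamma\ge1$.

$\star$ If $|\eta_2|\le\sqrt t$, then $A(\eta_2)\lesssim1$. Otherwise (b) gives
\[
A(\eta_2)\lesssim\Big|\frac{\eta_2}{\eta_1}\Big|^N|\eta_1|^{1/2}A(\eta_1)\le\frac{|\eta_2|^{3/2}}{|\eta_1|}A(\eta_1).
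\]

This proves \eqref{rho}. Next, $|k_1+k_2|\le2|k_1||k_2|$ and $\Gamma(\eta_1+\eta_2)^{-1/2}\lesssim\jb{\eta_2}^{1/2}\Gamma(\eta_1)^{-1/2}$. By Young's inequality,
\[
\|\Gamma^{-1/2}f\|_-\lesssim t^{-1/2}W\,\Big\||k|^{1/2}\Big(\Gamma^{-1/2}+\frac{t\Gamma^{1/2}A}{\jb\eta}\Big)\hat v\Big\| .
\]
We have $|k|^{1/2}\Gamma^{-1/2}\le t^{1/2}|k|^{N-\frac12}$, and
\[
|k|^{1/2}\,\frac{t\Gamma^{1/2}A}{\jb\eta}\lesssim
\begin{cases}
t^{2/5}|k|^{-1/2}\Gamma^{1/2}A&\text{if }|\eta|\ge t^{3/5}|k|,\\[2pt]
t^{N/10+3/4}|k|^{N-\frac12}&\text{if }|\eta|\le t^{3/5}|k|.
\end{cases}
\]
The lemma now follows from \eqref{W} and \eqref{BA}.
\end{proof}

\begin{lemma}\label{zen}
We have $\|\partial_z^Nv(t)\|_-\lesssim\eps t^{2N/3}$.
\end{lemma}

\begin{proof}
The term $(vw)_k$ in \eqref{weq} contributes to $\frac d{dt}\|w\|_-^2$ the quantity
\[
-\frac4{\sqrt t}\re\Big(i\sum_{k,k'}\sgn(k)\int v_{k-k'}w_{k'}\ov{w_k}\,dz\Big).
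\]
Since $v$ is real, the part of the sum with $kk'>0$ is real and drops out. This is the reason for working in $H_x^{-1/2}$. By Lemmas \ref{weight}(c) and \ref{lin}, we are left with
\begin{equation}\label{w1}
\frac d{dt}\|w\|_-^2\le-D^2-\frac8{\sqrt t}\im\sum_{k,l\ge1}\int\ov{v_{k+l}}\,w_kw_l\,dz+C\eps_1D(D+P).
\end{equation}

We remove the cubic term away from the zeros of $\Phi_{kl}$. Define
\[
B_{kl}=\frac{\Phi_{kl}}{\Phi_{kl}^2+1/t},\qquad K=\frac1{\sqrt t}\re\sum_{k,l\ge1}\int\ov{v_{k+l}}\,(B_{kl}w_k)\,w_l\,dz,\qquad \mathcal E=\|w\|_-^2-8K .
\]
Since $t^{-1/2}|B_{kl}|\le1$, we have $|K|\lesssim\eps_1\|w\|_-^2$, and so $\mathcal E\approx\|w\|_-^2$. Moreover,
\[
|B_{kl}|\lesssim\Theta_{kl}\le\sqrt t,\qquad t|\partial_t\Phi_{kl}|\le2\big(|\Phi_{kl}|+|\Omega(k,l)|\big).
\]
With Lemma \ref{weight}(d), this gives
\begin{equation}\label{symb}
\frac{|1-B_{kl}\Phi_{kl}|}{\sqrt t}+\Big|\partial_t\frac{B_{kl}}{\sqrt t}\Big|+\frac{|B_{kl}|}t\lesssim\big(1+|\Omega(k,l)|\big)\frac{\Theta_{kl}}t\lesssim(k+l)^p\,\Gamma .
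\end{equation}

We differentiate $K$ using \eqref{J} and \eqref{weq}, and estimate each term. Note that $\|\Gamma^{1/2}w_k\|_{L^2}\le|k|^{1/2}D$. All powers of $k$ and $l$ below are at most $(k+l)^p$, and they are absorbed by the factor of frequency $k+l$, through \eqref{star} or \eqref{W}.

\medskip
$\bullet$ {\it The linear flow.} Let $\eta,\eta',\eta''$ be the transverse frequencies of $w_k,w_l,\ov{v_{k+l}}$. Their sum is zero. The linear terms multiply the symbol by $i(\Phi_{kl}(\eta)+e)$, where
\[
e=\frac\sigma{t^2}\Big(\frac{\eta''^2}{k+l}-\frac{\eta'^2-\eta^2}l\Big),\qquad|e|\lesssim t^{-2}\jb\eta\jb{\eta''}^2 .
\]

$\star$ The part $\Phi_{kl}$ combines with the cubic term of \eqref{w1} into
\[
-\frac8{\sqrt t}\im\sum_{k,l\ge1}\int\ov{v_{k+l}}\,\big((1-B_{kl}\Phi_{kl})w_k\big)\,w_l\,dz .
\]
By \eqref{symb} and \eqref{tri}, this is $O(\eps_1D^2)$.

$\star$ For the part $e$, the definition of $\Phi_{kl}$ gives $\jb\eta\lesssim(k+l)^p\,t(1+|\Phi_{kl}|)$. Therefore
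\[
\frac{|B_{kl}e|}{\sqrt t}\lesssim(k+l)^pt^{-3/2}(1+\Theta_{kl})\jb{\eta''}^2\lesssim(k+l)^pt^{-1/2}\,\Gamma(\eta)^{1/2}\Gamma(\eta')^{1/2}\jb{\eta''}^3 .
\]
By Young's inequality, the contribution is $O(t^{-1/2}WD^2)=O(\eps_1D^2)$.

\medskip
$\bullet$ {\it The derivative of $t^{-1/2}B_{kl}$.} This term is $O(\eps_1D^2)$, again by \eqref{symb} and \eqref{tri}.

\medskip
$\bullet$ {\it The nonlinear terms.} They carry the symbol $B_{kl}/t$, to which \eqref{symb} applies. Up to a factor $O(k+l)$, either $v_{k+l}$ is replaced by $(v^2)_{k+l}$, or one of $w_k,w_l$ is replaced by $(vw)_k$ or $(vw)_l$. By \eqref{comm},
\[
\|\Gamma^{1/2}(vw)_k\|_{L^2}\lesssim\sum_{k'}\|v_{k-k'}\|_*|k'|^{1/2}D\lesssim\eps_1|k|^{1/2}D .
\]
So \eqref{tri} and \eqref{star} bound these terms by $C\eps_1^2D^2$.

\medskip
$\bullet$ {\it The remaining terms.} Here one of $w_k,w_l$ is replaced by the corresponding mode of $\tilde f=f+(\partial_tA/A)w$. By Lemmas \ref{weight}(c) and \ref{lin}, $\|\Gamma^{-1/2}\tilde f\|_-\lesssim D+P$. We put $\Gamma^{-1/2}$ on this factor and $\Gamma^{1/2}$ on the product of the two others. Using $t^{-1/2}|B_{kl}|\le1$ and \eqref{comm}, we get the bound $C\eps_1D(D+P)$.

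\medskip
For small $\eps_0$ we conclude that
\[
\mathcal E'\le-D^2+C\eps_1D(D+P)\le C\eps_1^2P^2 .
\]
Thus $\|w\|_-\lesssim\eps t^{N/10+3/2}$. By Lemma \ref{weight}(a),
\[
\|\partial_z^Nv\|_-\lesssim t^{N/2+2}\|w\|_-\lesssim\eps t^{3N/5+7/2},
\]
which proves the lemma when $N\ge53$.
\end{proof}

\section{The resonant system}

It remains to control the lower norms and to find the asymptotics. For this we use \eqref{heq}, which is a perturbation of \eqref{RS} in the time $\tau=\ln t$.

\subsection{First integrals and proof of Proposition \ref{boot}}\label{sec:first}
By \eqref{A1}, we can write
\begin{equation}\label{theta}
\theta_k[h]=\sum_l\theta_{kl}|h_l|^2,\qquad\theta_{kl}\in\R,\qquad|\theta_{kl}|\lesssim|k|^2|l|^{\gamma+1}.
\end{equation}

\begin{lemma}\label{mid}
We have $\|\partial_z^5v(t)\|\lesssim\eps t^\delta$.
\end{lemma}

\begin{proof}
Let $Y=\|\partial_z^5h\|$. We apply $\partial_z^5$ to \eqref{heq} and take the real scalar product with $\partial_z^5h$. The linear terms do not contribute. Neither does $i\theta_k\partial_z^5h_k$, since $\theta_k$ is real.

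The other cubic terms involve the products $\partial_z^{j_1}h_l\,\partial_z^{j_2}\ov{h_l}\,\partial_z^{j}h_k$, with $j_1+j_2+j=5$ and $j\le4$. By \eqref{BA} and \eqref{hest}, $\|h_k\|_{L^\infty}\lesssim\eps_1|k|^{-s}$. The Gagliardo--Nirenberg inequality
\[
\|\partial_z^jF\|_{L^{10/j}}\lesssim\|F\|_{L^\infty}^{1-j/5}\|\partial_z^5F\|_{L^2}^{j/5}
\]
then bounds the $L^2$ norm of such a product by
\[
C\big(\eps_1|l|^{-s}\big)^{1+j/5}\big(\eps_1|k|^{-s}\big)^{1-j/5}\,Y\lesssim\eps_1^2|l|^{-s}|k|^{-s/5}\,Y .
\]
For large $s$ this is summable in $k$ and $l$ against $|\theta_{kl}|$. Hence
\[
(Y^2)'\lesssim\eps_1^2t^{-1}Y^2+\eps_1^2t^{-9/8}Y .
\]
Gronwall's lemma gives $Y\lesssim\eps t^{C\eps_1^2}$, and we return to $v$ by \eqref{hest}.
\end{proof}

By Lemmas \ref{xen}, \ref{zen} and \ref{mid}, we may now apply Lemma \ref{interp} with $M=C\eps$. Together with \eqref{hest}, this allows us to treat the transverse dispersion in \eqref{heq} as an error:
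\begin{equation}\label{ode}
\partial_th_k=i\Big(\omega(k)+\frac{\theta_k[h]}t\Big)h_k+\tilde r_k,\qquad\sum_k|k|^s\|\tilde r_k\|_{L^2\cap L^\infty}\lesssim\eps t^{-9/8}.
\end{equation}
The moduli $|h_k|$ are first integrals of the unperturbed system, so
\[
|h_k(t,z)|\le|h_k(1,z)|+\int_1^t|\tilde r_k(t',z)|\,dt' .
\]
Therefore $\|h\|_Z\lesssim\eps$, and $\|v\|_Z\lesssim\eps$ by \eqref{hest}. This completes the proof of Proposition \ref{boot}. \qed

\subsection{Asymptotic behavior of the solutions}

\begin{proof}[Proof of Theorem \ref{thm}]
We have $\|v\|_{X_1}\lesssim\eps$, and $\|\nabla v\|_{L^\infty}\lesssim[v]_5$. For $H^\infty$ data, Proposition \ref{boot} and a continuity argument therefore give a global solution with $\sup_T\|v\|_{X_T}\lesssim\eps$. For $H^N$ data, the same follows by approximation. The bound on $\|v\|_Z$ and \eqref{change} give the decay estimate. Moreover, \eqref{hest} and \eqref{ode} hold for all $t\ge1$.

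Set
\[
F_k(t)=\exp\Big(-i\omega(k)t-i\int_1^t\theta_k[h(t')]\frac{dt'}{t'}\Big)h_k(t).
\]
By \eqref{ode}, $|\partial_tF_k|=|\tilde r_k|$. Hence $F_k(t)$ converges to a continuous function $F_k^\infty$, and
\[
\sum_k|k|^s\|F_k^\infty\|_{L^2\cap L^\infty}\lesssim\eps,\qquad\sum_k|k|^s\|F_k(t)-F_k^\infty\|_{L^2\cap L^\infty}\lesssim\eps t^{-1/8}.
\]
Since $\theta_k[h]=\theta_k[F]$, \eqref{theta} gives
\[
\|\theta_k[h(t)]-\theta_k[F^\infty]\|_{L^\infty}\lesssim|k|^2\eps^2t^{-1/8}.
\]
Thus there are real continuous functions $\varphi_k=-\varphi_{-k}$ such that, uniformly in $z$,
\[
\int_1^t\theta_k[h(t')]\frac{dt'}{t'}=\theta_k[F^\infty]\ln t+\varphi_k+O\big(|k|^2\eps^2t^{-1/8}\big).
\]
Let $a_k=e^{i\varphi_k}F_k^\infty$, so that $\theta_k[a]=\theta_k[F^\infty]$. Using \eqref{hest} and $s\ge m+2$, we obtain
\begin{equation}\label{asy}
\sum_k|k|^m\big\|v_k(t)-e^{i\omega(k)t+i\theta_k[a]\ln t}a_k\big\|_{L^2\cap L^\infty}\lesssim\eps t^{-1/8}.
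\end{equation}
In the original variables, this is the statement of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The quantity
\[
\|\partial_x^ju_\infty(t)\|_{L^2}^2=2\pi\sum_kk^{2j}\|a_k\|_{L^2}^2
\]
does not depend on $t$, which gives the first claim. Taking $j=0$ and using the conservation of $\|u\|_{L^2}$, we see that $a\neq0$ when $u_0\ne0$. By Parseval's identity in $x$,
\[
t^{1/2}\|u_\infty(t)\|_{L^\infty}\ge\sup_z\Big(\sum_k|a_k(z)|^2\Big)^{1/2}>0,
\]
and the second claim follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
For $\omega(k)=k^3$ we have $\Omega(k,l)=-3kl(k+l)$. Since $|a_l|=|a_{-l}|$,
\[
\theta_k[a]=-\frac43\sum_{l\ne0,-k}\frac{|a_l|^2}l+\frac{2|a_k|^2}{3k}=-\frac{2|a_k|^2}{3k}.
\]
In the variables \eqref{change}, a linear solution with $L^2$ data is
\[
v^{\rm lin}_k(t)=e^{i\omega(k)(t-1)}e^{i\sigma(1-1/t)\partial_z^2/k}\,v^{\rm lin}_k(1).
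\]
Hence $e^{-i\omega(k)t}v_k^{\rm lin}(t)$ converges in $L^2$. If $\|u-u_{\rm lin}\|_{L^2}\to0$, then by \eqref{asy} the function $e^{i\tau\theta_k[a]}a_k$ converges in $L^2$ as $\tau\to+\infty$. Comparing the times $\tau$ and $\tau+\tau'$, we get $(e^{i\tau'\theta_k[a]}-1)a_k=0$ for every $\tau'$. So $\theta_k[a]a_k=0$ for all $k$. This forces $a=0$, and therefore $u_0=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, \emph{Invent. Math.} 145 (2001).

\bibitem{BM} J. Bedrossian and N. Masmoudi, Inviscid damping and the asymptotic stability of planar shear flows in the 2D Euler equations, \emph{Publ. Math. IH\'ES} 122 (2015).

\bibitem{Bo} J. Bourgain, On the Cauchy problem for the Kadomtsev--Petviashvili equation, \emph{Geom. Funct. Anal.} 3 (1993).

\bibitem{CS} N. Camps and G. Staffilani, Modified scattering for the cubic Schr\"odinger equation on Diophantine waveguides, arXiv:2404.16817.

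\bibitem{Ch} X. Chen, Scattering for the KP-II equation, arXiv:2610.13753.

\bibitem{EW} M. Ehrnstr\"om and Y. Wang, Enhanced existence time of solutions to the fractional Korteweg--de Vries equation, \emph{SIAM J. Math. Anal.} 51 (2019).

\bibitem{GPT} B. Gr\'ebert, \'E. Paturel and L. Thomann, Modified scattering for the cubic Schr\"odinger equation on product spaces: the nonresonant case, \emph{Math. Res. Lett.} 23 (2016).

\bibitem{GPS} A. Gr\"unrock, M. Panthee and J. D. Silva, On KP-II type equations on cylinders, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009).

\bibitem{HHK} M. Hadac, S. Herr and H. Koch, Well-posedness and scattering for the KP-II equation in a critical space, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009).

\bibitem{HPTV} Z. Hani, B. Pausader, N. Tzvetkov and N. Visciglia, Modified scattering for the cubic Schr\"odinger equation on product spaces and applications, \emph{Forum Math. Pi} 3 (2015).

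\bibitem{HIT} B. Harrop-Griffiths, M. Ifrim and D. Tataru, The lifespan of small data solutions to the KP-I, \emph{Int. Math. Res. Not.} (2017).

\bibitem{HN} N. Hayashi and P. I. Naumkin, Large time asymptotics for the Kadomtsev--Petviashvili equation, \emph{Comm. Math. Phys.} 332 (2014).

\bibitem{HITW} J. K. Hunter, M. Ifrim, D. Tataru and T. K. Wong, Long time solutions for a Burgers--Hilbert equation via a modified energy method, \emph{Proc. Amer. Math. Soc.} 143 (2015).

\bibitem{IN} R. J. I\'orio and W. V. L. Nunes, On equations of KP-type, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 128 (1998).

\bibitem{Jo} R. S. Johnson, Water waves and Korteweg--de Vries equations, \emph{J. Fluid Mech.} 97 (1980).

\bibitem{KPFS} P. Kalamvokas, V. G. Papageorgiou, A. S. Fokas and L.-Y. Sung, A semi-periodic initial-value problem for the Kadomtsev--Petviashvili II equation, \emph{Nonlinearity} 36 (2023).

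\bibitem{KMS} C. Klein, V. B. Matveev and A. O. Smirnov, Cylindrical Kadomtsev--Petviashvili equation: old and new results, \emph{Theoret. and Math. Phys.} 152 (2007).

\bibitem{KS} C. Klein and J.-C. Saut, \emph{Nonlinear dispersive equations: inverse scattering and PDE methods}, Applied Mathematical Sciences 209, Springer, 2021.

\bibitem{LPS} F. Linares, D. Pilod and J.-C. Saut, The Cauchy problem for the fractional Kadomtsev--Petviashvili equations, \emph{SIAM J. Math. Anal.} 50 (2018).

\bibitem{Sh} J. Shatah, Normal forms and quadratic nonlinear Klein--Gordon equations, \emph{Comm. Pure Appl. Math.} 38 (1985).

\end{thebibliography}

\end{document}
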